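\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\pt}{\mathsf{p}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}

\title[Local ergodicity without block estimates]{Local ergodicity in the exclusion process on a weighted graph, without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

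\begin{document}

\begin{abstract}
We give a short proof of J.~P.~Chen's local ergodic theorem for the symmetric exclusion process on an infinite weighted graph, and of its boundary-driven version. We compare a local function directly with its values at randomly sampled sites of the macroscopic ball. This removes the one-block and two-blocks estimates, and gives an explicit Gaussian tail bound on every finite weighted graph. Apart from elementary inequalities, the only outside input is the Feynman--Kac formula for a finite Markov chain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hydrodynamic equation describes a large particle system through its density alone. To derive one, it must be shown that a microscopic observable, once integrated in time, can be replaced by a function of the density around it. For the exclusion process on a Euclidean lattice, this replacement goes back to \cite{GPV,KOV}; see also \cite[Chapter 5]{KL}. It is made in two stages. The \emph{one-block estimate} passes to the density in a large microscopic block, and the \emph{two-blocks estimate} passes from there to a small macroscopic one.

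On trees and fractals there are no translations to average over. Building on the local one-block estimate of \cite{JLS,Jara}, Chen \cite[Theorems 1 and 4]{Chen} showed that a hypothesis on effective resistances suffices for the replacement to hold with superexponentially high probability. His proof has both stages. It combines two spectral estimates obtained by compactness, the equivalence of ensembles, a hypergeometric variance computation, and a partition of the ball into blocks. It also invokes the moving particle lemma of \cite{ChenMPL}, which was derived from the octopus inequality of Caputo, Liggett and Richthammer \cite{CLR}. Recently Chen gave an elementary proof of that lemma \cite[Lemma 3.2 and Proposition 3.3]{ChenRig}. This removes the octopus inequality from the argument, but leaves the rest in place. The replacement lemma of van Meurs and Tsunoda \cite{vMT} on the Sierpinski gasket also goes through the two block estimates.

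The goal of this paper is to do without both of them. Suppose that $\phi$ reads $k$ sites of a set $B$. Its Bernoulli average at the empirical density of $B$ is \emph{exactly} the mean value of $\phi$ when it reads $k$ independent uniform sites of $B$ instead. Unless two of the sampled sites coincide, they are reached from the original ones by $k$ transpositions, and the cost of each is controlled by an effective resistance. No intermediate scale, partition, canonical measure or compactness argument is needed. The whole argument, including the moving particle lemma, consists of the three lemmas of \S\ref{sec:proof}. One further lemma, in \S\ref{sec:boundary}, accommodates reservoirs.

The ingredients have the following origins. The comparison of sampling with and without replacement is the argument of Diaconis and Freedman \cite{DF} for the finite de Finetti theorem. Our contribution is to apply it on the macroscopic ball, to a measure that is only approximately exchangeable. Lemma~\ref{lem:move} is Chen's moving particle lemma with a worse constant. It uses the test potential of \cite{ChenRig}, in the spirit of extremal length \cite{Duffin}, with a conjugation identity in place of the sharp triangle inequality proved there. Replacement of a single occupation variable by means of the moving particle lemma appears in \cite{CG}. In one dimension and at the level of fluctuations, polynomial observables were treated without the equivalence of ensembles in \cite{GJS}. The Feynman--Kac step is standard, and the reference measure in \S\ref{sec:boundary} is that of \cite{BDGJL,Chen}.

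\section{Setup and main results}\label{sec:main}

We write $\mu[h]=\int h\,d\mu$ and $\Av_B[\eta]=|B|^{-1}\sum_{x\in B}\eta(x)$. The product Bernoulli measure with density $\alpha$, which may be a constant or a function of the site, is denoted by $\nu_\alpha$.

\subsection{Resistance and exclusion on a weighted graph}

Let $G=(V,E)$ be a finite connected graph with conductances $c_{xy}>0$, $xy\in E$, and let $c_x=\sum_{y\sim x}c_{xy}$. The energy of $h:V\to\mathbb{R}$ is $\cE(h)=\sum_{xy\in E}c_{xy}[h(x)-h(y)]^2$. The \emph{effective resistance} $\Reff^G(y,z)$ is the least nonnegative constant such that
\begin{equation}\label{eq:R}
[h(y)-h(z)]^2\le \Reff^G(y,z)\,\cE(h)\qquad\text{for all }h:V\to\mathbb{R}.
\end{equation}
The symmetric exclusion process on $G$ is the Markov chain on $\{0,1\}^V$ generated by
\[
(\cL_Gf)(\eta)=\sum_{xy\in E}c_{xy}[f(\eta^{xy})-f(\eta)],
\]
where $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged.

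\subsection{Local ergodicity}

Let $\Gamma$ be an infinite, connected, locally finite weighted graph, with open balls $B(x,r)$ in the graph metric $d$. Fix a vertex $o$ and radii $1\le r_N\uparrow\infty$, and let $\Gamma_N$ be the weighted subgraph induced on $B(o,r_N)$. Fix also increasing positive sequences $\cV_N$ and $\cT_N$, the mass and time scales.

The letter $\pt$ denotes a vertex or a directed edge; a ball around an edge is centered at its tail. A \emph{local function bundle} is a family of functions $\phi_\pt(\eta)$ such that, for some fixed $r_\phi$, each $\phi_\pt$ depends only on the sites of $B(\pt,r_\phi)$. Put $\Phi_\pt(\alpha)=\nu_\alpha[\phi_\pt]$ and, for $\epsilon\in(0,1]$,
\begin{align*}
B_{N,\epsilon}(\pt)&=B(\pt,r_{\lfloor\epsilon N\rfloor})\cap V(\Gamma_N),\\
R_{N,\epsilon}(\pt)&=\max\{\Reff^{\Gamma_N}(y,z):y,z\in B_{N,\epsilon}(\pt)\},\\
U_{N,\epsilon}(\pt,\eta)&=\phi_\pt(\eta)-\Phi_\pt\big(\Av_{B_{N,\epsilon}(\pt)}[\eta]\big).
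\end{align*}
The ball is cut down to $\Gamma_N$ because the process has no other sites. For the same reason, any variables of $\phi_\pt$ outside $\Gamma_N$ are frozen, at arbitrary values, before $\Phi_\pt$ is formed.

Below, $\sup_\pt$ and $\inf_\pt$ run over a set of \emph{base points}. In \cite{Chen} these are all the vertices, or all the edges, of $\Gamma_N$. We allow any nonempty subset, which may depend on $N$ and $\epsilon$. The bundle is understood to be uniform over the base points: there are $k\ge1$ and $M>0$, independent of $\pt$, $N$ and $\epsilon$, such that
\begin{equation}\label{eq:unif}
\phi_\pt\text{ depends on at most $k$ sites},\qquad |\phi_\pt|\le M.
\end{equation}
The assumptions are numbered as in \cite{Chen}. We will not need the first.

\begin{assumption}\label{ass:1}
$\cT_N/\cV_N\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:2}
$\displaystyle\liminf_{\epsilon\downarrow0}\liminf_{N\to\infty}\inf_\pt\frac{\cT_N}{\cV_N\,R_{N,\epsilon}(\pt)}=\infty$.
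\end{assumption}

\begin{theorem}[Local ergodicity]\label{thm:main}
Let $\alpha\in[0,1]$, and let $\bP^N_\alpha$ be the law of the process $(\eta^N_t)$ generated by $\cT_N\cL_{\Gamma_N}$ with initial distribution $\nu_\alpha$. If Assumption~\ref{ass:2} holds, then for all $T,\delta>0$,
\begin{equation}\label{eq:main}
\limsup_{\epsilon\downarrow0}\limsup_{N\to\infty}\sup_\pt\frac1{\cV_N}\log\bP^N_\alpha\left\{\left|\int_0^TU_{N,\epsilon}(\pt,\eta^N_t)\,dt\right|>\delta\right\}=-\infty.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{Chen}, with the uniformity in $\pt$ written out. That paper does not display \eqref{eq:unif} or the infimum in Assumption~\ref{ass:2}, and its proof works with one $\pt$ at a time. For a single fixed base point, \eqref{eq:unif} is automatic and the infimum is vacuous, so Theorem~\ref{thm:main} applies to every bundle. For the supremum over all of $\Gamma_N$, uniformity has to be part of the hypotheses. We show in \S\ref{sec:counter} that \eqref{eq:main} can fail if the infimum or either half of \eqref{eq:unif} is dropped.
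\end{remark}

We deduce Theorem~\ref{thm:main} from an inequality on a single finite graph.

\begin{theorem}[Tail bound]\label{thm:tail}
Let $G$ be a finite connected weighted graph, let $B\subset V$ with $|B|\ge2$, and put $R=\max_{y,z\in B}\Reff^G(y,z)$. Suppose that $\phi$ depends on at most $k$ sites, all in $B$, and that $|\phi|\le M$. Set
\[
\Phi(\beta)=\nu_\beta[\phi],\qquad U(\eta)=\phi(\eta)-\Phi(\Av_B[\eta]).
\]
Let $(\eta_t)$ have generator $\tau\cL_G$, $\tau>0$, and initial distribution $\nu_\alpha$, $\alpha\in[0,1]$. Then for $T>0$ and $\delta\ge 2TMk^2/|B|$,
\[
\bP\left\{\left|\int_0^TU(\eta_t)\,dt\right|>\delta\right\}\le2\exp\left(-\frac{\tau\delta^2}{128\,TM^2k^2R}\right).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:tail}]
The graph $\Gamma_N$ is connected and has at least $r_N$ vertices, so $|B_{N,\epsilon}(\pt)|\ge r_{\lfloor\epsilon N\rfloor}$. For fixed $\epsilon$ this radius tends to infinity, and in particular it eventually exceeds $r_\phi$. So for large $N$, Theorem~\ref{thm:tail} applies with $B=B_{N,\epsilon}(\pt)$ to every base point. The supremum in \eqref{eq:main} is then at most
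\[
\frac{\log2}{\cV_1}-\frac{\delta^2}{128\,TM^2k^2}\,\inf_\pt\frac{\cT_N}{\cV_N\,R_{N,\epsilon}(\pt)},
\]
and Assumption~\ref{ass:2} concludes the proof.
\end{proof}

\subsection{Local ergodicity with reservoirs}

Given a nonempty set $\partial V\subset V$ and rates $\lambda_\pm(a)>0$ for $a\in\partial V$, the boundary-driven process is generated by
\[
(\cL^{\rm b}_Gf)(\eta)=(\cL_Gf)(\eta)+\sum_{a\in\partial V}w_a(\eta)[f(\eta^a)-f(\eta)].
\]
Here $w_a(\eta)=\lambda_-(a)\eta(a)+\lambda_+(a)(1-\eta(a))$, and $\eta^a$ is $\eta$ with the value at $a$ flipped. Put $\lambda=\lambda_++\lambda_-$ and $\bar\rho=\lambda_+/\lambda$. Let $\rho(x)$ be the mean of $\eta(x)$ under the invariant measure, and let $i_\rho(x)=\sum_{y\sim x}c_{xy}[\rho(y)-\rho(x)]$. When $G=\Gamma_N$ we write $\partial V_N$ and $\rho_N$. The remaining hypotheses of \cite{Chen} are as follows.

\begin{condition}[E]
$\limsup_{N\to\infty}|V(\Gamma_N)|/\cV_N<\infty$.
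\end{condition}

\begin{condition}[BR]
There are $\gamma,\gamma'\ge1$ such that $\lambda_+(a)/\lambda_-(a)\in[1/\gamma,\gamma]$ and $\lambda_+(a)/c_a\in[1/\gamma',\gamma']$ for all $N$ and all $a\in\partial V_N$.
\end{condition}

\begin{assumption}\label{ass:3}
$\displaystyle\limsup_{N\to\infty}\frac{\cT_N}{\cV_N}\Big(\cE(\rho_N)+\sum_{a\in\partial V_N}|i_{\rho_N}(a)|\Big)<\infty$.
\end{assumption}

The next statement is \cite[Theorem 4]{Chen}, with the same conventions as above.

\begin{theorem}[Local ergodicity with reservoirs]\label{thm:boundary}
Let $\bP^N$ be the law of the process generated by $\cT_N\cL^{\rm b}_{\Gamma_N}$, started from an arbitrary configuration. Assume Conditions \textup{(E)} and \textup{(BR)} and Assumptions~\ref{ass:2} and~\ref{ass:3}. Then \eqref{eq:main} holds with $\bP^N$ in place of $\bP^N_\alpha$. If the base points include $\partial V_N$, then also, for all $T,\delta>0$ and continuous $g:[0,T]\to\mathbb{R}$,
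\begin{equation}\label{eq:bdry}
\limsup_{N\to\infty}\sup_{a\in\partial V_N}\frac1{\cV_N}\log\bP^N\left\{\left|\int_0^Tg(t)\,[\eta^N_t(a)-\bar\rho(a)]\,dt\right|>\delta\right\}=-\infty.
\end{equation}
\end{theorem}

\section{Sampling estimate: Proof of Theorem~\ref{thm:tail}}\label{sec:proof}

If $\alpha\in\{0,1\}$, the configuration is constant and $U(\eta_t)=0$. So let $\alpha\in(0,1)$, put $\nu=\nu_\alpha$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$.

Permutations of $V$ act on functions by $(\pi f)(\eta)=f(\eta\circ\pi)$, and this action preserves $\nu$. Hence, for fixed $f$, the quantity $\ell(\pi)=\|\pi f-f\|$ is subadditive:
\begin{equation}\label{eq:sub}
\ell(\sigma\pi)\le\|\sigma\pi f-\sigma f\|+\|\sigma f-f\|=\ell(\pi)+\ell(\sigma).
\end{equation}
Let $\sigma_{xy}$ be the transposition of $x$ and $y$, with $\sigma_{xx}$ the identity. The Dirichlet form is
\[
\cD(f):=\nu[f(-\cL_Gf)]=\frac12\sum_{xy\in E}c_{xy}\,\ell(\sigma_{xy})^2.
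\]

\subsection{The cost of a transposition}

\begin{lemma}[cf.\ \cite{ChenMPL,ChenRig}]\label{lem:move}
For all $f$ and all $y,z\in V$, we have $\ell(\sigma_{yz})^2\le8\Reff^G(y,z)\,\cD(f)$.
\end{lemma}

\begin{proof}
Put $h(x)=\ell(\sigma_{yx})$, so that $h(y)=0$. For every edge $xx'$,
\[
|h(x)-h(x')|\le2\ell(\sigma_{xx'}).
\]
This is clear if $y\in\{x,x'\}$. Otherwise it follows from \eqref{eq:sub}, the identity $\sigma_{yx'}=\sigma_{xx'}\sigma_{yx}\sigma_{xx'}$, and symmetry in $x,x'$. Thus $\cE(h)\le8\cD(f)$, and \eqref{eq:R} gives the claim.
\end{proof}

\subsection{Sampling and averaging}

The next lemma takes the place of both block estimates.

\begin{lemma}\label{lem:sample}
In the setting of Theorem~\ref{thm:tail}, every $f$ with $\|f\|=1$ satisfies
\[
\big|\nu[Uf^2]\big|\le\frac{Mk^2}{|B|}+2Mk\sqrt{8R\,\cD(f)}.
\]
\end{lemma}

\begin{proof}
The bound increases with $k$, so we may write $\phi(\eta)=\psi(\eta(a_1),\dots,\eta(a_k))$ with distinct $a_i\in B$. For $\mathbf{x}\in B^k$ let $\phi^{\mathbf{x}}(\eta)=\psi(\eta(x_1),\dots,\eta(x_k))$. If $\eta$ is fixed and $\mathbf{x}$ is uniform on $B^k$, then the $\eta(x_i)$ are independent Bernoulli variables with mean $\Av_B[\eta]$. Therefore
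\begin{equation}\label{eq:identity}
U=\frac1{|B|^k}\sum_{\mathbf{x}\in B^k}(\phi-\phi^{\mathbf{x}}).
\end{equation}
The tuples with a repeated entry form a fraction at most $\binom k2/|B|$ of $B^k$. Since $|\phi-\phi^{\mathbf{x}}|\le2M$, they contribute at most $Mk^2/|B|$ to $|\nu[Uf^2]|$.

Now let the $x_i$ be distinct. There is a product $\pi$ of at most $k$ transpositions of $B$ with $\pi(a_i)=x_i$ for all $i$: at step $i$, exchange the current image of $a_i$ with $x_i$, which does not move $x_1,\dots,x_{i-1}$. Then $\phi^{\mathbf{x}}=\pi\phi$, so $\nu[\phi f^2]=\nu[\phi^{\mathbf{x}}(\pi f)^2]$. By Cauchy--Schwarz, \eqref{eq:sub} and Lemma~\ref{lem:move},
\[
\big|\nu[(\phi-\phi^{\mathbf{x}})f^2]\big|=\big|\nu[\phi^{\mathbf{x}}(\pi f+f)(\pi f-f)]\big|\le2M\ell(\pi)\le2Mk\sqrt{8R\,\cD(f)}.
\]
Insert this in \eqref{eq:identity}.
\end{proof}

\subsection{Integrating in time}

What remains is the usual Feynman--Kac argument; see \cite[Appendix 1, Lemma 7.2]{KL}, and \cite{BMNS} for non-invariant reference measures. We include the proof. The constant $K$ and the weight $g$ are needed only in \S\ref{sec:boundary}.

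\begin{lemma}\label{lem:FK}
On a finite set, let $\cL$ be a Markov generator, $\mu$ a probability measure of full support, and $U$ a function. Suppose there are $b,K\ge0$ and $S>0$ such that, whenever $\mu[F^2]=1$,
\[
Q(F):=\mu[F(-\cL F)]+K\ge0\qquad\text{and}\qquad\big|\mu[UF^2]\big|\le b+\sqrt{S\,Q(F)}.
\]
Let $(\eta_t)$ have generator $\tau\cL$ and initial distribution $\mu$. Then for continuous $g:[0,T]\to[-1,1]$ and positive $\delta\ge2Tb$,
\[
\bP\left\{\left|\int_0^Tg(t)U(\eta_t)\,dt\right|>\delta\right\}\le2\exp\left(\tau TK-\frac{\tau\delta^2}{4ST}\right).
\]
\end{lemma}

\begin{proof}
For $\theta>0$ let $v_t(\eta)=\mathbb{E}\big[\exp\big(\theta\int_t^Tg(s)U(\eta_s)\,ds\big)\,\big|\,\eta_t=\eta\big]$. The Feynman--Kac formula says that $-\partial_tv_t=(\tau\cL+\theta g(t)U)v_t$, with $v_T=1$. Writing $F=v_t/\|v_t\|_{L^2(\mu)}$, we get
\begin{align*}
-\frac{d}{dt}\log\|v_t\|_{L^2(\mu)}&=\tau\mu[F\cL F]+\theta g(t)\mu[UF^2]\\
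&\le\tau K+\theta b+\theta\sqrt{S\,Q(F)}-\tau Q(F)\le\tau K+\theta b+\frac{\theta^2S}{4\tau}.
\end{align*}
Integrate over $[0,T]$. Since $\mu[v_0]\le\|v_0\|_{L^2(\mu)}$ and $Tb\le\delta/2$, Markov's inequality gives
\[
\bP\left\{\int_0^Tg(t)U(\eta_t)\,dt>\delta\right\}\le e^{-\theta\delta}\mu[v_0]\le\exp\left(\tau TK-\frac{\theta\delta}2+\frac{\theta^2ST}{4\tau}\right).
\]
Choose $\theta=\tau\delta/(ST)$, and repeat with $-g$ in place of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
By Lemma~\ref{lem:sample}, we may apply Lemma~\ref{lem:FK} with $\cL=\cL_G$, $\mu=\nu$, $K=0$, $g=1$, $b=Mk^2/|B|$ and $S=32M^2k^2R$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Adding reservoirs: Proof of Theorem~\ref{thm:boundary}}\label{sec:boundary}

In this section $G=\Gamma_N$, and we drop the index $N$ where possible. We take $\nu=\nu_{1/2}$, the uniform measure, in the definitions of $\|\cdot\|$ and $\cD$.

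\subsection{Change of measure}

The function $\cL^{\rm b}_G\eta(x)$ has mean zero under the invariant measure. This reads
\begin{equation}\label{eq:robin}
i_\rho(x)=0\quad(x\notin\partial V),\qquad i_\rho(a)=\lambda(a)[\rho(a)-\bar\rho(a)]\quad(a\in\partial V).
\end{equation}
By the first equation and connectedness, $\rho$ attains its maximum at some $a\in\partial V$. There $i_\rho(a)\le0$, so $\rho(a)\le\bar\rho(a)$. The minimum is treated in the same way. Thus, by (BR), both $\bar\rho$ and $\rho$ take values in $[\frac1{1+\gamma},\frac\gamma{1+\gamma}]$. Let $\mu=\nu_\rho$.

\begin{lemma}\label{lem:change}
Suppose $\mu[F^2]=1$. Put $f=F\sqrt{d\mu/d\nu}$, $u_a=\sqrt{w_a}\,f$, and $\cD_a(f)=\frac12\nu\big[(u_a(\eta^a)-u_a(\eta))^2\big]$. Then
\[
\cD(f)+\sum_{a\in\partial V}\cD_a(f)\le\mu[F(-\cL^{\rm b}_GF)]+K,\qquad K:=\frac{(1+\gamma)^4}8\Big(\cE(\rho)+\sum_{a\in\partial V}|i_\rho(a)|\Big).
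\]
\end{lemma}

\begin{proof}
Each term of $\cL_G^{\rm b}F$ has the form $w\,(F\circ\iota-F)$ for an involution $\iota$ of $\{0,1\}^V$. Either $\iota\eta=\eta^{xy}$ and $w=c_{xy}$, or $\iota\eta=\eta^a$ and $w=w_a$. Put
\[
u=\sqrt w\,f,\qquad q(\eta)=\left(\frac{w(\eta)\mu(\eta)}{w(\iota\eta)\mu(\iota\eta)}\right)^{1/2}.
\]
Since $\iota$ preserves $\nu$ and $q\circ\iota=1/q$,
\begin{equation}\label{eq:term}
\begin{aligned}
\mu[wF(F-F\circ\iota)]&=\nu[u^2]-\nu[q\,u\,(u\circ\iota)]\\
&=\tfrac12\|u\circ\iota-u\|^2-\nu\Big[\Big(\frac{q+q^{-1}}2-1\Big)u\,(u\circ\iota)\Big].
\end{aligned}
\end{equation}
Let $(s,t)=(\rho(x),\rho(y))$ for an exchange, and $(s,t)=(\rho(a),\bar\rho(a))$ for a flip. In both cases $q^2\in\{1,X/Y,Y/X\}$, where $X=s(1-t)$ and $Y=t(1-s)$. As $X-Y=s-t$ and $X,Y\ge(1+\gamma)^{-2}$,
\[
0\le\frac{q+q^{-1}}2-1\le\frac{(\sqrt X-\sqrt Y)^2}{2\sqrt{XY}}\le\frac{(X-Y)^2}{8XY}\le\frac{(1+\gamma)^4}8(s-t)^2.
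\]
Moreover $\nu[|u\,(u\circ\iota)|]\le\|u\|^2\le\max w$, which is at most $c_{xy}$ or $\lambda(a)$, respectively. Sum \eqref{eq:term} over all terms, and note that $\lambda(a)[\rho(a)-\bar\rho(a)]^2\le|i_\rho(a)|$ by \eqref{eq:robin}.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We use Lemma~\ref{lem:FK} with $\cL=\cL^{\rm b}_{\Gamma_N}$ and with $\mu$ and $K=K_N$ as above. Every configuration has $\mu$-mass at least $(1+\gamma)^{-|V(\Gamma_N)|}$. So whenever the hypotheses of that lemma hold,
\begin{equation}\label{eq:final}
\frac1{\cV_N}\log\bP^N\left\{\left|\int_0^Tg(t)U(\eta^N_t)\,dt\right|>\delta\right\}\le C-\frac{\delta^2}{4T}\cdot\frac{\cT_N}{\cV_NS},
\end{equation}
where
\[
C=\sup_N\frac{\log2+|V(\Gamma_N)|\log(1+\gamma)+T\cT_NK_N}{\cV_N}
\]
is finite by (E) and Assumption~\ref{ass:3}.

First take $U=U_{N,\epsilon}(\pt,\cdot)$ with $N$ large. We have $\mu[UF^2]=\nu[Uf^2]$, and $\cD(f)\le Q(F)$ by Lemma~\ref{lem:change}. Lemma~\ref{lem:sample} therefore allows $b=Mk^2/r_{\lfloor\epsilon N\rfloor}$ and $S=32M^2k^2R_{N,\epsilon}(\pt)$. Now \eqref{eq:final} and Assumption~\ref{ass:2} give the first assertion.

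For the second, we may assume $|g|\le1$ by scaling. Take $U=\eta(a)-\bar\rho(a)=(2\eta(a)-1)w_a/\lambda(a)$. The flip at $a$ reverses the sign of $2\eta(a)-1$, and $\|u_a\|^2\le\lambda(a)$. By Cauchy--Schwarz,
\[
\big|\nu[Uf^2]\big|=\frac1{2\lambda(a)}\Big|\nu\big[(2\eta(a)-1)\big(u_a(\eta)^2-u_a(\eta^a)^2\big)\big]\Big|\le\sqrt{\frac{2\cD_a(f)}{\lambda(a)}}.
\]
Since $\cD_a(f)\le Q(F)$, we obtain \eqref{eq:final} with $b=0$ and $S=2/\lambda(a)$. Apply \eqref{eq:R} to the indicator of $a$, at $a$ and one of its neighbors in $\Gamma_N$. For large $N$ this gives $1\le c_aR_{N,\epsilon}(a)$, so $S\le2\gamma'R_{N,\epsilon}(a)$ by (BR). The left side of \eqref{eq:bdry} does not depend on $\epsilon$, and Assumption~\ref{ass:2} shows that it equals $-\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Explicit rates}

Suppose that $\Reff^{\Gamma_N}(y,z)\le C\,d(y,z)^\zeta$ on every $\Gamma_N$, and that $\cT_N/\cV_N\ge C^{-1}r_N^\zeta$, for some $C,\zeta>0$. For large $N$, Theorem~\ref{thm:tail} bounds the probability in \eqref{eq:main} by
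\[
2\exp\Big(-c\,\delta^2\,\cV_N\,\big(r_N/r_{\lfloor\epsilon N\rfloor}\big)^{\zeta}\Big),
\]
where $c>0$ depends only on $C,\zeta,T,M,k$. On $\mathbb{Z}$, with $r_N=\cV_N=N$ and $\cT_N=N^2$, this is at most $2\exp(-c\delta^2N/\epsilon)$. Fractal graphs and trees are discussed in \cite[\S6]{Chen}.

\subsection{Uniformity in the base point cannot be dropped}\label{sec:counter}

In the next three examples all vertices of $\Gamma_N$ are base points, and
\[
o=0,\quad r_N=N,\quad\cV_N=|V(\Gamma_N)|,\quad\alpha=\tfrac12,\quad T=1,\quad\delta=\tfrac1{10}.
\]
Assumption~\ref{ass:1} holds in each. We abbreviate $U=U_{N,\epsilon}(x,\cdot)$ and $B=B_{N,\epsilon}(x)$, and take $N$ large.

Every initial configuration has probability $2^{-\cV_N}$, so to refute \eqref{eq:main} we may condition on there being exactly one particle. Its position is then uniform at all times. If the conditional mean of $U$ is at least $2\delta$ in absolute value, then $|\int_0^1U\,dt|>\delta$ has conditional probability at least $\delta/\max|U|$.

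\begin{example}[No bound $M$]
Take the half-line $\{0,1,2,\dots\}$ with unit conductances and $\cT_N=N\cV_N$. Since $R_{N,\epsilon}\le2\epsilon N$, Assumption~\ref{ass:2} holds. Let $\phi_0=0$ and $\phi_x=x^2\eta(x-1)\eta(x)$ for $x\ge1$. At $x=N-1$, the conditional mean of $U$ is $-x^2/(N|B|)\le-\frac14$, while $|U|\le N^2$. So \eqref{eq:main} fails.
\end{example}

\begin{example}[No bound $k$]
Attach $n!$ leaves to each vertex $n$ of the half-line, again with unit conductances and $\cT_N=N\cV_N$. Assumption~\ref{ass:2} holds as before. Let $\phi_x$ be the indicator that $B(x,2)$ contains a particle. At $x=N-2$, the size $m=|B(x,2)|$ satisfies $m/\cV_N\to1$, so the conditional mean of $\phi_x$ tends to $1$. But with one particle, $\Phi_x(\Av_B[\eta])\le1-(1-1/m)^m\le\frac34$. As $|U|\le1$, \eqref{eq:main} fails.
\end{example}

\begin{example}[No infimum in Assumption~\ref{ass:2}]
Take the half-line with $c_{n,n+1}=4^{-n}$, $\cT_N=2^N\cV_N$ and $\phi_x=\eta(x)$. Since $R_{N,\epsilon}(x)\le4^{x+\epsilon N}$, Assumption~\ref{ass:2} holds for each fixed $x$. A lone particle started at $x=N-1$ jumps at rate $N2^N4^{2-N}\to0$. Until it does, $U=1-1/|B|$. So \eqref{eq:main} fails.
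\end{example}

\section{Open questions}

We close with two questions from \cite[\S7]{Chen} that this proof does not settle.

\textbf{Graphs that are not strongly recurrent.} Theorem~\ref{thm:tail} holds on every finite weighted graph, but its exponent has order $\cT_N/R$. On $\mathbb{Z}^d$ with $d\ge2$ and diffusive scaling, this is smaller than the volume. There the classical theorem averages over the base point, and it would be useful to have a version of Lemma~\ref{lem:move} that gains from such averaging on a general graph.

\textbf{The zero-range process.} Identity \eqref{eq:identity} uses the fact that a distribution on $\{0,1\}$ is determined by its mean. With more states per site, sampling produces the whole empirical distribution of occupation numbers. A further argument would be needed to express it through the density.

\end{document}
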